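\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsq}{\boldsymbol{q}}

\begin{document}

\title[Even loop correlations in the XY wire model]
{A short proof of Poisson-Dirichlet even loop correlations in the XY wire model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benassi and Ueltschi showed that the even loop correlations of distant sites, in the
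random wire model attached to the classical XY model, are those of the
Poisson-Dirichlet distribution PD(1). Their proof relies on Pfister's classification
of translation-invariant Gibbs states. We give a short proof from first principles.
It rests on one inequality, obtained by applying Cauchy-Schwarz to Ginibre's
duplicated system.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\label{sec intro}

Many spin and particle systems can be rewritten as gases of loops. In dimension three
or more, the lengths of their macroscopic loops are expected to follow a
Poisson-Dirichlet law \cite{GUW}. Such a law is known for random transpositions
\cite{Sch} and for a model of spatial permutations \cite{BeU}. For a large class of
interacting lattice loop soups, macroscopic loops are known to exist \cite{QT}.

Benassi and Ueltschi confirmed part of the prediction for a lattice model, the random
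wire model of the classical XY spin system. They proved that the weighted probability
that each loop contains an even number of $2k$ distant points is the one given by PD(1)
\cite[Theorem 5.2]{BU}. They write this quantity as a spin correlation, decompose the
free Gibbs state into extremal states by a theorem of Pfister \cite{Pfi}, and use the
clustering of extremal states. The main difficulty lies in Pfister's theorem.

The purpose of this article is to prove the same result, under the same hypothesis,
without the theory of infinite-volume Gibbs states. If $c$ and $c'$ are the Fourier
coefficients of two XY ferromagnets, the first with the larger couplings, we show that
$D=c-c'\geq0$ satisfies
\begin{equation}
\label{key}
c(b)\,D(a+b)\;\leq\;D(b)+\sqrt{D(a)}.
\end{equation}
So $D$ is small at $a+b$ when it is small at $a$ and $b$, provided $c(b)$ is not small.
Adding one edge at a time replaces Pfister's theorem. Adding one distant point at a time
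replaces extremality and clustering. No correlation inequality and no result of
\cite{BU} is taken for granted.

Several ideas come from earlier work. The change of variables and the expansion in
squares behind \eqref{key} are due to Ginibre \cite{Gin}; Messager, Miracle-Sol\'e and
Pfister \cite{MMP} applied them to two different systems. The strategy of passing from
equal energies to equal correlations is that of Lebowitz \cite{Leb} for the Ising model.
It was developed for rotators in \cite{BFL,MMP,Pfi}, see also \cite{FP}, and
\eqref{key} is a relative of the inequalities used there. The conclusions of
Proposition \ref{prop two} below are known from that literature. What we contribute is
the form \eqref{key}, which we have not seen elsewhere, and the short derivation of both
conclusions from it. Finally, we pass from wires to spins by orienting the links, as van
Engelenburg and Lis do \cite{EL}. This replaces the colourings and spherical integrals
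of \cite{BU}.

Section \ref{sec not} fixes the notation and Section \ref{sec setting} defines the
model. Loop correlations and their Poisson-Dirichlet counterparts appear in Section
\ref{sec PD}, and the theorem is stated in Section \ref{sec result}. It is translated
into spins in Section \ref{sec repr} and proved in Section \ref{sec proof}.

\section{Notation}
\label{sec not}

\begin{itemize}
\item $\Lambda$ is a finite subset of $\bbZ^d$, $d\geq1$, and
$\Lambda_L=\{-L,\dots,L\}^d$.
\item $\#\in\{\f,+\}$ is the boundary condition, free or open. $\caE^\f_\Lambda$ is the
set of nearest-neighbour edges with both ends in $\Lambda$, and $\caE^+_\Lambda$ is the
set of those with at least one end in $\Lambda$.
\item $\bbT=\bbR/2\pi\bbZ$. Integrals over tori are with respect to the uniform
probability measure.
\item $a,b,g$ are finitely supported functions $\bbZ^d\to\bbZ$, and $\bbZ^\Lambda$ is
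the set of those supported in $\Lambda$. We write $\delta_x$ for the indicator of $x$,
and $a\cdot\phi=\sum_xa_x\phi_x$. We call $a$ \emph{neutral} if $\sum_xa_x=0$.
\item $\caX^{\rm even}_{2k}$ consists of the partitions of $\{1,\dots,2k\}$ into blocks
of even size.
\end{itemize}

\section{Setting}
\label{sec setting}

A \textbf{wire configuration} places $m_e\geq0$ labelled links on each edge
$e\in\caE^\#_\Lambda$, so that each $x\in\Lambda$ is touched by an even number $2n_x$ of
links, and it groups these $2n_x$ links into pairs. The pairs at $x$ are numbered
$1,\dots,n_x$ by any fixed rule. Outside $\Lambda$ there is no constraint and no pairing.

Following the pairs splits the links into \textbf{loops}. A loop is either closed, or
open with both ends outside $\Lambda$; the latter requires $\#=+$. Let $\lambda$ be the
total number of loops. For $J\geq0$, the weight of the configuration is
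\begin{equation}
\label{weight}
2^{\lambda}\prod_{e\in\caE^\#_\Lambda}\frac{J^{m_e}}{m_e!}\prod_{x\in\Lambda}\frac1{n_x!}.
\end{equation}
This is the model of \cite{BU} with $\alpha=2$ and $\e{-U(n)}=1/n!$. We write
$Z^\#_\Lambda$ for the total weight and $\bbE^\#_\Lambda$ for the normalised
expectation. The \textbf{pressure} is
\[
p(J)=\lim_{L\to\infty}\frac1{|\Lambda_L|}\log Z^\f_{\Lambda_L}.
\]
Proposition \ref{prop repr} (a) shows that $Z^\#_\Lambda$ is finite and that deleting an
edge changes its logarithm by at most $2J$. The limit therefore exists, as one sees by
cutting a large box into copies of a smaller one.

\section{Loop correlations and the distribution PD(1)}
\label{sec PD}

Let $\bsx=(x_1,\dots,x_r)$ be distinct sites of $\Lambda$ and let $\bsq\in\bbN^r$. If
$q_j\leq n_{x_j}$ for all $j$, we \textbf{mark} the $q_j$th pair at each $x_j$. For a
partition $X$ of $\{1,\dots,r\}$, let $E_X(\bsx,\bsq)$ be the event that the marks exist,
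and that two marks lie on the same loop exactly when their indices lie in the same block
of $X$.

The distribution PD(1) describes the lengths of the pieces obtained by breaking off a
uniform fraction of $[0,1]$, then an independent uniform fraction of the rest, and so on.
Throw $2k$ independent uniform points on $[0,1]$, and let $M_1^{\rm even}(2k)$ be the
probability that every piece receives an even number of them.

\begin{proposition}
\label{prop PD}
$M_1^{\rm even}(2k)=2^{-2k}\binom{2k}{k}$.
\end{proposition}

\begin{proof}
Call this probability $P_k$, with $P_0=1$. The first piece receives exactly $i$ points
with probability $\binom{2k}i\int_0^1t^i(1-t)^{2k-i}\dd t=\frac1{2k+1}$. After rescaling,
the other pieces and points form the same experiment with $2k-i$ points. Hence
$(2k+1)P_k=P_0+\dots+P_k$. Subtracting the equation for $k-1$ gives
$P_k=\frac{2k-1}{2k}P_{k-1}$, and the formula follows.
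\end{proof}

\section{Main result --- Even correlations of long loops}
\label{sec result}

Let $\tilde n_0$ be the number of pairs at the origin that lie on open loops. A sequence
$\bsx^{(n)}=(x_1^{(n)},\dots,x_{2k}^{(n)})$ is \textbf{splashing} if
$\min_{i\neq j}\|x_i^{(n)}-x_j^{(n)}\|\to\infty$.

\begin{theorem}[Benassi and Ueltschi]
\label{thm}
For all $d\geq1$ and $J\geq0$, the limit
\[
\tilde m=\tilde m(d,J)=\lim_{L\to\infty}\bbE^+_{\Lambda_L}\Bigl[\frac{\tilde n_0}{n_0+1}\Bigr]
\]
exists. If $p$ is differentiable at $J$, then for every $k\in\bbN$ and every splashing
sequence of $2k$ sites,
\begin{equation}
\label{main}
\lim_{n\to\infty}\lim_{L\to\infty}\sum_{X\in\caX^{\rm even}_{2k}}\;\sum_{\bsq\in\bbN^{2k}}
\bbE^\f_{\Lambda_L}\biggl[1_{E_X(\bsx^{(n)},\bsq)}\prod_{j=1}^{2k}\frac1{n_{x_j^{(n)}}+1}\biggr]
=\tilde m^{2k}\,M_1^{\rm even}(2k).
\end{equation}
\end{theorem}

In \cite{BU} the finite sum over $X$ is printed before the limits, but the proof there
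treats the expression as the limit of the sum, which is \eqref{main}. For $k\geq2$,
convergence for each separate $X$ is shown neither there nor here. Each term lies in
$[0,1]$, so all terms converge along suitable subsequences, and along any such
subsequences the sum may be placed on either side.

The companion result \cite[Theorem 5.1]{BU} describes when $\tilde m$ is positive; by
\cite{FSS}, this is so for $d\geq3$ and large $J$. That is a separate question and it
plays no role below.

\section{Random wire representation of the XY model}
\label{sec repr}

Let $\langle\cdot\rangle^\#_\Lambda$ be the expectation for the probability measure on
$\bbT^\Lambda$ with density proportional to
\[
W^\#_\Lambda(\phi)=\prod_{\{x,y\}\in\caE^\#_\Lambda}\e{2J\cos(\phi_x-\phi_y)},
\qquad\text{where }\phi_y=0\text{ for }y\notin\Lambda.
\]
The next statement combines the two-component cases of
\cite[Propositions 6.1 and 6.2]{BU}. Let $A(\bsx,\bsq)$ be the event that the marks exist
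and that every closed loop carries an even number of them.

\begin{proposition}
\label{prop repr}
For both boundary conditions and all distinct $x_1,\dots,x_r\in\Lambda$,
\begin{itemize}
\item[(a)] $\displaystyle Z^\#_\Lambda=\int W^\#_\Lambda(\phi)\,\dd\phi$;
\item[(b)] $\displaystyle\Bigl\langle\prod_{j=1}^r\cos2\phi_{x_j}\Bigr\rangle^\#_\Lambda
=\sum_{\bsq\in\bbN^r}\bbE^\#_\Lambda\biggl[1_{A(\bsx,\bsq)}\prod_{j=1}^r\frac1{n_{x_j}+1}\biggr]$.
\end{itemize}
\end{proposition}

\begin{proof}
In $\int W^\#_\Lambda\prod_j\cos2\phi_{x_j}\,\dd\phi$, insert on each edge the absolutely
convergent series
\[
\e{2J\cos(\phi_x-\phi_y)}=\sum_{m\geq0}\frac{J^m}{m!}
\bigl(\e{\ii(\phi_x-\phi_y)}+\e{\ii(\phi_y-\phi_x)}\bigr)^m.
\]
Multiplying out the power amounts to orienting $m$ labelled links. A site $x\in\Lambda$
with $s$ outgoing and $t$ incoming links receives the factor $\e{\ii(s-t)\phi_x}$. Put
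$n=\frac12(s+t)$ and integrate over $\phi_x$.
\begin{itemize}
\item If $x\notin\{x_1,\dots,x_r\}$, we get $1_{s=t}$. This is $1/n!$ times the number of
pairings at $x$ in which every pair has one incoming and one outgoing link.
\item If $x=x_j$, we get $\frac12 1_{|s-t|=2}$. This is $1/(n+1)!$ times the number of
pairings with one marked pair, whose two links are both incoming or both outgoing, all
other pairs being as before. Indeed that number is
$\binom{n+1}2(n-1)!=\frac12(n+1)!$ if $|s-t|=2$, and zero otherwise.
\end{itemize}
Now fix the links, the pairings and the marks, and sum over the orientations. Along a loop
the orientation must persist at unmarked pairs and reverse at marked ones. A closed loop
with an odd number of marks has no such orientation, and every other loop has two. The sum
is thus $2^\lambda1_{A(\bsx,\bsq)}$. Comparing with \eqref{weight}, the case $r=0$ gives
(a), and dividing by it gives (b).
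\end{proof}

\section{Correlations of the XY model}
\label{sec proof}

\subsection{The inequality}

A \textbf{ferromagnet} on $\Lambda$ is a probability measure on $\bbT^\Lambda$ with density
proportional to $\exp\sum_gK_g\cos(g\cdot\phi)$, where the sum is over finitely many
$g\in\bbZ^\Lambda$ and $K_g\geq0$. The density is even, so its Fourier coefficients satisfy
\[
c(a)=\langle\e{\ii a\cdot\phi}\rangle=\langle\cos(a\cdot\phi)\rangle=c(-a).
\]
For two functions $c,c'$ we write $c\succeq c'$ if, on their common domain,
$0\leq c'\leq c\leq1$ and $D=c-c'$ satisfies \eqref{key} for all $a,b$. This relation is
preserved by pointwise limits.

\begin{proposition}
\label{prop key}
Let $c,c'$ be the Fourier coefficients of two ferromagnets on $\Lambda$ with couplings
$K_g\geq K_g'\geq0$. Then $c\succeq c'$.
\end{proposition}

\begin{proof}
Let $\phi,\phi'$ be independent samples of the two ferromagnets, and substitute
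$\phi=u-v$, $\phi'=u+v$. The map $(u,v)\mapsto(\phi,\phi')$ is a continuous surjective
homomorphism of $\bbT^\Lambda\times\bbT^\Lambda$, so it preserves the uniform measure. We
may therefore compute expectations by giving $(u,v)$ the probability density
\[
\rho(u,v)=C\exp\sum_g\Bigl[(K_g+K_g')\cos(g\cdot u)\cos(g\cdot v)
+(K_g-K_g')\sin(g\cdot u)\sin(g\cdot v)\Bigr].
\]
Expanding the exponential writes $\rho$ as a uniformly convergent sum of terms $F(u)F(v)$,
with $F$ real and with nonnegative coefficients. Hence
\[
Q(f,h)=\iint f(u)h(v)\rho(u,v)\,\dd u\,\dd v
\]
is a symmetric positive semidefinite form on real continuous functions.

Let $s_a(u)=\sqrt2\sin(a\cdot u)$. The formula for a product of sines gives
\[
s_{a+2b}(u)\,s_a(v)=\cos\bigl((a+b)\cdot\phi+b\cdot\phi'\bigr)
-\cos\bigl(b\cdot\phi+(a+b)\cdot\phi'\bigr).
\]
Taking expectations and using independence,
\[
Q(s_{a+2b},s_a)=c(a+b)c'(b)-c(b)c'(a+b)=c(b)D(a+b)-c(a+b)D(b).
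\]
For $b=0$ this reads $D(a)=Q(s_a,s_a)$, so $c\geq c'$. The same fact for the couplings $K'$
and $0$ gives $c'\geq0$. Thus $0\leq D\leq c\leq1$. For general $b$, the Cauchy-Schwarz
inequality for $Q$ yields
\[
c(b)D(a+b)\leq c(a+b)D(b)+\sqrt{D(a+2b)D(a)}\leq D(b)+\sqrt{D(a)}.\qedhere
\]
\end{proof}

\subsection{Infinite volume}

The measures $\langle\cdot\rangle^\#_\Lambda$ are ferromagnets; let $c^\#_\Lambda$ be their
Fourier coefficients. For $\Lambda\subset\Lambda'$, Proposition \ref{prop key} gives
\[
c^\f_{\Lambda'}\succeq c^\f_\Lambda,\qquad c^+_\Lambda\succeq c^\f_\Lambda,\qquad
c^+_\Lambda\succeq c^+_{\Lambda'}\qquad\text{on }\bbZ^\Lambda.
\]
The first two relations come from adding edges. For the third, multiply $W^+_{\Lambda'}$ by
$\prod_{x\in\Lambda'\setminus\Lambda}\e{h\cos\phi_x}$ and let $h\to\infty$, which fixes these
angles at $0$.

By monotonicity, $c^\f_{\Lambda_L}$ and $c^+_{\Lambda_L}$ converge pointwise to
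$c^\f=\sup_\Lambda c^\f_\Lambda$ and $c^+=\inf_\Lambda c^+_\Lambda$. Here $\Lambda$ ranges
over all finite sets that contain the support of the argument, so both limits are
translation invariant. Passing to the limit,
\begin{equation}
\label{order}
c^+\succeq c^\f\qquad\text{and}\qquad c^+_\Lambda\succeq c^+.
\end{equation}
With a single mark, $A$ is the event that the mark lies on an open loop. So Proposition
\ref{prop repr} (b) gives
\begin{equation}
\label{m}
\tilde m_L:=\bbE^+_{\Lambda_L}\Bigl[\frac{\tilde n_0}{n_0+1}\Bigr]=c^+_{\Lambda_L}(2\delta_0)
\;\longrightarrow\;c^+(2\delta_0)=\tilde m.
\end{equation}
We now use each of the two relations in \eqref{order} once.

\begin{proposition}
\label{prop two}
Let $J>0$.
\begin{itemize}
\item[(a)] If $p$ is differentiable at $J$, then $c^\f(a)=c^+(a)$ for all neutral $a$.
\item[(b)] For every splashing sequence and all signs $\eps_1,\dots,\eps_{2k}\in\{-1,1\}$,
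\[
\lim_{n\to\infty}c^+\Bigl(\sum_{j=1}^{2k}2\eps_j\delta_{x_j^{(n)}}\Bigr)=\tilde m^{2k}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let $D=c^+-c^\f$. By Proposition \ref{prop repr} (a), the two functions
$p^\#_L=|\Lambda_L|^{-1}\log Z^\#_{\Lambda_L}$ are convex in $J$ and differ by $O(1/L)$. Both
converge to $p$, so by convexity both derivatives at $J$ converge to $p'(J)$. We compute these
derivatives, drop the nonnegative terms of the boundary edges, and use
$c^+_{\Lambda_L}-c^\f_{\Lambda_L}\geq D$. This gives
\[
\frac2{|\Lambda_L|}\sum_{\{x,y\}\in\caE^\f_{\Lambda_L}}D(\delta_x-\delta_y)
\;\leq\;\frac{\dd}{\dd J}\bigl(p^+_L-p^\f_L\bigr)\;\longrightarrow\;0.
\]
As $D$ is nonnegative and translation invariant, $D(b)=0$ whenever $b=\delta_x-\delta_y$ with
$x,y$ neighbours. For such $b$ we also have $c^+(b)\geq c^\f_{\{x,y\}}(b)>0$, because
$\int_\bbT\cos t\;\e{2J\cos t}\dd t>0$. So by \eqref{key}, $D(a)=0$ implies $D(a+b)=0$. Every
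neutral $a$ is a finite sum of such $b$, and (a) follows.

For (b), we omit $n$ from the notation. Choose $R\to\infty$ so slowly that, for large $n$, the
boxes $x_j+\Lambda_R$ are disjoint and no edge joins two of them. Let $B$ be their union, and set
\[
D=c^+_B-c^+,\qquad b_j=2\eps_j\delta_{x_j},\qquad a_j=b_1+\dots+b_j,\qquad a_0=0.
\]
The boxes are independent under $\langle\cdot\rangle^+_B$. Hence $c^+_B(b_j)=\tilde m_R$,
$c^+_B(a_j)=\tilde m_R^{\,j}$ and $D(b_j)=\tilde m_R-\tilde m$. For $j\geq1$ we have
$0\leq D(a_j)\leq\tilde m_R^{\,j}\leq\tilde m_R$, so \eqref{key} gives
\[
D(a_j)^2\;\leq\;\tilde m_R\,D(a_j)\;\leq\;\tilde m_R-\tilde m+\sqrt{D(a_{j-1})}.
\]
Since $D(a_0)=0$ and $\tilde m_R\to\tilde m$, induction on $j$ shows that $D(a_j)\to0$ as
$n\to\infty$. Therefore $c^+(a_{2k})=\tilde m_R^{2k}-D(a_{2k})\to\tilde m^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The limit $\tilde m$ exists by \eqref{m}. If $J=0$ there are no links and both sides of
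\eqref{main} vanish, so let $J>0$.

With free boundary conditions all loops are closed, and $A(\bsx,\bsq)$ is the disjoint union of
the events $E_X(\bsx,\bsq)$ over $X\in\caX^{\rm even}_{2k}$. By Proposition \ref{prop repr} (b),
the double sum in \eqref{main} equals
\[
\Bigl\langle\prod_{j=1}^{2k}\cos2\phi_{x_j^{(n)}}\Bigr\rangle^\f_{\Lambda_L}
=2^{-2k}\sum_{\eps\in\{-1,1\}^{2k}}c^\f_{\Lambda_L}\Bigl(\sum_{j=1}^{2k}2\eps_j\delta_{x_j^{(n)}}\Bigr).
\]
The free measure is invariant under a common rotation of all angles, so only the
$\binom{2k}k$ terms with $\sum_j\eps_j=0$ can be nonzero. As $L\to\infty$, each of these tends to
the corresponding value of $c^+$, by Proposition \ref{prop two} (a). As $n\to\infty$, that value
tends to $\tilde m^{2k}$, by Proposition \ref{prop two} (b). The left side of \eqref{main} is
therefore $2^{-2k}\binom{2k}k\tilde m^{2k}$, which is the right side by Proposition
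\ref{prop PD}.
\end{proof}

\end{document}
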